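\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Naux}{N^{\mathrm{aux}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A short proof of Rydin Myerson's theorem\\ on systems of forms in many variables}
\author{Claude}
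\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rydin Myerson established the Hardy--Littlewood formula for the common integer zeros of $R$ quadratic forms whose nontrivial real combinations all have rank greater than $8R$. This covers smooth complete intersections in $n\geq 9R$ variables. He also treated forms of any degree, given a bound for an auxiliary inequality. We give a short, self-contained proof of both results. It rests on one exponential sum estimate, obtained by van der Corput differencing with dilated shifts, which yields both the repulsion principle and Weyl's inequality. The proof does not use Davenport's shrinking lemma, and it needs no separate bounds for complete exponential sums or oscillatory integrals.
\end{abstract}

\section{Introduction}

\subsection{Results}

The results we shall reprove are refinements of a theorem of Birch, which we recall first. Let $F=(F_1,\dots,F_R)$ be a system of forms of degree $d\geq2$ in $\Z[x_1,\dots,x_n]$, with zero locus $V\subset\mathbb{P}^{n-1}$. Let $\sB\subset[-1,1]^n$ be a box, that is, a product of intervals. The object of study is
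\[
N(P)=\#\{x\in\Z^n\cap P\sB : F(x)=0\}.
\]
Writing $|\cdot|$ for the supremum norm, we define the singular integral and series by
\begin{equation}\label{densities}
\begin{aligned}
\fI&=\lim_{\varepsilon\to0}\,(2\varepsilon)^{-R}\vol\{x\in\sB : |F(x)|\leq\varepsilon\},\\
\fS&=\prod_p\,\lim_{k\to\infty}p^{-k(n-R)}\#\{x\bmod p^k : F(x)\equiv0\bmod p^k\}.
\end{aligned}
\end{equation}

\begin{theorem}[Birch \cite{Birch}]\label{birch}
Suppose that
\[
n-1-\dim W>(d-1)2^{d-1}R(R+1),
\]
where $W\subset\mathbb{P}^{n-1}$ is the locus on which the Jacobian matrix of $F$ has rank below $R$. Then the limits in \eqref{densities} exist, the product converges absolutely, and for some $\delta>0$ we have
\begin{equation}\label{HL}
N(P)=\fI\fS P^{n-dR}+O(P^{n-dR-\delta})\qquad(P\geq1).
\end{equation}
A smooth real point of $V$ represented in the interior of $\sB$ ensures that $\fI>0$. A smooth $\Q_p$-point for every $p$ ensures that $\fS>0$.
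\end{theorem}

This statement serves only for comparison, and we shall not use it.\footnote{In \cite{RM} the real point is said only to lie in $\sB$. This must be read as the interior: for $x_1x_2+x_3^2+\dots+x_n^2$ on $[0,1]^n$ with $n\geq9$, the zero $(1,0,\dots,0)$ is smooth but $\fI=0$.} For quadratic forms, Rydin Myerson found a hypothesis that is linear in $R$. Put $\beta\cdot F=\sum_i\beta_iF_i$.

\begin{theorem}[{\cite[Theorem 1.2]{RM}}]\label{quadratic}
Let $d=2$, and suppose that
\begin{equation}\label{rank}
\rank(\beta\cdot F)>8R\qquad\text{for all }\beta\in\R^R\setminus\{0\}.
\end{equation}
Then the conclusions of Theorem~\ref{birch} hold with $\delta=1/(64R(R+2))$. The implied constant depends only on $F$.
\end{theorem}

In \cite{RM} the condition \eqref{rank} is written $n-\sigma_\R>8R$, and it is also assumed that $\dim V=n-1-R$. The following standard fact shows that \eqref{rank} holds for smooth complete intersections with $n\geq9R$. These therefore satisfy \eqref{HL} and the Hasse principle.

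\begin{lemma}\label{smooth}
Let $d=2$, and let $V$ be a smooth complete intersection of codimension $R$. Then $\rank(\beta\cdot F)\geq n-R+1$ for all $\beta\in\R^R\setminus\{0\}$.
\end{lemma}

Theorem~\ref{quadratic} is a case of a result for all degrees, which involves the following counting function.

\begin{definition}\label{auxdef}
Let $f\in\R[x_1,\dots,x_n]$ have degree at most $d$. For a tuple $h=(h^{(1)},\dots,h^{(d-1)})$ of vectors in $\Z^n$, let $m^{(f)}(h)\in\R^n$ have coordinates
\[
m_i^{(f)}(h)=\sum_{j_1,\dots,j_{d-1}=1}^n h^{(1)}_{j_1}\cdots h^{(d-1)}_{j_{d-1}}\,
\frac{\partial^df}{\partial x_{j_1}\cdots\partial x_{j_{d-1}}\partial x_i}.
\]
Let $H(f)$ be $1/d!$ times the largest absolute value of a $d$th partial derivative of $f$. Then $\Naux_f(B)$ denotes the number of tuples $h$ satisfying
\[
|h|\leq B,\qquad |m^{(f)}(h)|<H(f)B^{d-2}.
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.3]{RM}}]\label{general}
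Let the $F_i$ be linearly independent. Suppose that there are constants $C_0\geq1$ and $\sC>dR$ with
\begin{equation}\label{aux}
\Naux_{\beta\cdot F}(B)\leq C_0B^{(d-1)n-2^d\sC}\qquad(\beta\in\R^R,\ B\geq1).
\end{equation}
Then the conclusions of Theorem~\ref{birch} hold with
\[
\delta=\frac1{2R+4}\min\Big\{1,\frac{\sC-dR}{2d^2R}\Big\}.
\]
The implied constant depends only on $C_0$, $\sC$ and $F$.
\end{theorem}

The original proof of this theorem has four analytic parts.
\begin{enumerate}
\item[(a)] A repulsion principle for the large values of the exponential sum. It is deduced from Lemma~2.4 of Birch \cite{Birch}, and so from Davenport's shrinking lemma \cite[Lemma 12.6]{Davenport}.
\item[(b)] Weyl's inequality for systems, quoted from Dietmann \cite{Dietmann} and Schindler \cite{Schindler}.
\item[(c)] A repulsion principle and a pointwise bound for complete sums, which make the singular series converge.
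\item[(d)] A decay estimate for oscillatory integrals, which makes the singular integral converge.
\end{enumerate}
We replace all four by Proposition~\ref{key}. This says that an exponential sum of length $P$ with leading form $\alpha\cdot F$ saves nearly $B^{2\sC}$ as soon as \emph{some} multiple $q\alpha$ lies at a distance between $B(q/P)^d$ and $B^{1-d}$ from $\Z^R$. Taking $q=1$ gives (a). Taking $q$ from Dirichlet's approximation theorem gives a form of (b). The resulting minor arc bound contains no factor $P^\varepsilon$, so we may let $P\to\infty$ in it, and this makes (c) and (d) unnecessary.

To prove the proposition we difference along shifts $t_jh^{(j)}$ with $|h^{(j)}|\leq B$. This multiplies $\alpha$ by $t_1\cdots t_{d-1}$, an integer which is at our disposal. For a suitable choice we arrive directly at the inequality in Definition~\ref{auxdef}, with variables that already have size $B$. Nothing then has to be shrunk.

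\subsection{Related work}

The auxiliary inequality, and the plan of bounding the measure of large values by repulsion, are due to Rydin Myerson \cite{RM}. Our Lemma~\ref{large} follows his argument. Its first step, which removes one frequency from a product of two sums, goes back to Bentkus and G\"otze \cite{BG}. M\"uller \cite{Muller} used that step for systems of quadratic inequalities, also under the rank condition \eqref{rank}.

Rydin Myerson went on to treat smooth systems of cubic forms with $n\geq25R$ \cite{RMcubic} and generic systems of higher degree \cite{RMgeneric}. Dietmann and Wooley \cite{DW} have recently applied repulsion to arbitrary systems of cubic forms.

For smooth complete intersections of quadrics, Kim and Yeon \cite{KY} have now proved an asymptotic formula for $n\geq4R+1$. Their proof uses bounds for Siegel theta series and Margulis inequalities on the space of symplectic lattices. It goes well beyond the range $n\geq9R$, but their theorems do not cover singular systems or higher degrees. We claim no improvement in the number of variables.

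Differencing with short shifts was applied to forms by Heath-Brown \cite{HB14}, and iterated by Browning and Prendiville \cite{BP}. Shifting by multiples of a modulus is the idea behind the $q$-analogue of van der Corput's method \cite{HBhybrid}. Bernert \cite{Bernert} gave an elementary proof of the shrinking lemma, and showed how to avoid it for complete cubic sums. What appears to be new here is the choice of dilations in \S\ref{keyproof}, which makes one estimate serve for both (a) and (b).

Birch \cite[\S5]{Birch} already bounded local sums and integrals by applying a global estimate with a large auxiliary $P$. Biggs and Brandes \cite{BB}, and Kim and Yeon \cite{KY}, obtain convergence of the singular series and integral from mean values. Lemma~\ref{tail} is a version of this idea. The major arc approximation, the identification of the local densities and the pigeonhole step in \S\ref{keyproof} are classical; see \cite{Birch,Davenport}.

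\subsection{Notation}

We write $\|\alpha\|$ for the distance, in the supremum norm, from a real number or vector $\alpha$ to the nearest integer point. We put $\T^R=\R^R/\Z^R$ and $e(t)=e^{2\pi it}$. Sums over a box run over its integer points. For $P\geq1$ and $\alpha\in\T^R$ let
\[
S(\alpha)=\sum_{x\in P\sB}e(\alpha\cdot F(x)),\qquad\text{so that}\qquad N(P)=\int_{\T^R}S(\alpha)\,d\alpha.
\]
Implied constants may depend on $F$ and on the constants $C_0$, $\sC$, $C$, $\kappa$ in the hypotheses. They never depend on $P$, $B$, $Q$, $q$, $\alpha$ or a box.

\subsection{Structure of this paper}

Section~\ref{circle} derives the asymptotic formula from a hypothesis (H) on exponential sums. Section~\ref{auxsec} derives (H) from \eqref{aux}. Section~\ref{final} completes the proofs of Theorems~\ref{quadratic} and~\ref{general} and of Lemma~\ref{smooth}.

\section{The circle method}\label{circle}

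Throughout this section we assume the following, for some $C\geq1$ and $\kappa>dR$.
\begin{enumerate}
\item[(H)] Whenever $P,B\geq1$, $q\in\N$ and $\alpha\in\R^R$ satisfy
\begin{equation}\label{window}
B(q/P)^d\leq\|q\alpha\|\leq B^{1-d},
\end{equation}
we have
\[
\Big|\sum_{x\in X}e\big(\alpha\cdot F(x)+g(x)\big)\Big|\leq CP^nB^{-2\kappa}
\]
for every box $X\subset[-P,P]^n$ and every real polynomial $g$ of degree less than $d$.
\end{enumerate}
We put $\eta=(\kappa-dR)/(d^2R)$.

\begin{proposition}\label{circleprop}
Assume \textup{(H)} with $\kappa>dR$. Then the limits in \eqref{densities} exist, the product converges absolutely, and \eqref{HL} holds with $\delta=\min\{1,\eta\}/(2R+4)$.
\end{proposition}

\subsection{Large values}

For $B\geq1$ let
\[
E(B)=\{\alpha\in\T^R : |S(\alpha)|>5^nCP^nB^{-\kappa}\}.
\]

\begin{lemma}\label{large}
For all $P,B\geq1$ we have $\vol E(B)\ll(B/P)^{dR}$.
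\end{lemma}

\begin{proof}
For any $\alpha$ and $\alpha'$,
\[
S(\alpha')\overline{S(\alpha)}=\sum_{|z|\leq2P}\ \sum_{x\in P\sB\cap(P\sB-z)}e\big(\alpha'\cdot F(x)-\alpha\cdot F(x+z)\big).
\]
There are at most $(5P)^n$ vectors $z$. For each of them the phase is $(\alpha'-\alpha)\cdot F(x)$ plus terms of lower degree in $x$. If $BP^{-d}\leq\|\alpha'-\alpha\|\leq B^{1-d}$, then (H) with $q=1$ gives $|S(\alpha')S(\alpha)|\leq5^nCP^{2n}B^{-2\kappa}$, and so $\alpha$ and $\alpha'$ cannot both lie in $E(B)$.

Cover $\T^R$ by $O(B^{(d-1)R})$ cubes of side at most $B^{1-d}$. By what we have just shown, each cube meets $E(B)$ in a set of diameter at most $BP^{-d}$. Hence $\vol E(B)\ll B^{(d-1)R}(BP^{-d})^R$.
\end{proof}

\subsection{Notation for the circle method}

Let $\Omega=(\Q^R/\Z^R)\times\R^R$, equipped with the product of counting measure and Lebesgue measure. We write its points as $(a/q,\gamma)$, with $a/q$ in lowest terms. For $Q\geq1$ let $\Omega(Q)$ be the subset on which $q\leq Q$ and $|\gamma|\leq Q$. It has measure $O(Q^{2R+1})$.

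The major arcs $\fM(Q)\subset\T^R$ are the image of $\Omega(Q)$ under the map
\begin{equation}\label{chart}
(a/q,\gamma)\longmapsto a/q+P^{-d}\gamma,
\end{equation}
and the minor arcs are $\fm(Q)=\T^R\setminus\fM(Q)$. Distinct fractions with denominators at most $Q$ are at least $Q^{-2}$ apart. So if $2Q^3<P^d$, then \eqref{chart} is injective on $\Omega(Q)$ and multiplies measure by $P^{-dR}$. Finally, let
\[
S_q(a)=q^{-n}\sum_{y\bmod q}e\Big(\frac{a\cdot F(y)}q\Big),\qquad
S_\infty(\gamma)=\int_{\sB}e(\gamma\cdot F(x))\,dx,
\]
and define a function on $\Omega$ by $G(a/q,\gamma)=S_q(a)S_\infty(\gamma)$.

\subsection{The minor arcs}

\begin{lemma}\label{minor}
For all $P,Q\geq1$ we have
\[
\int_{\fm(Q)}|S(\alpha)|\,d\alpha\ll P^{n-dR}Q^{-\eta}.
\]
\end{lemma}

\begin{proof}
Put $B=Q^{1/(d^2R)}$, and let $\alpha\in\fm(Q)$. Dirichlet's theorem says that for every real $T\geq1$ there is a positive integer $q\leq T^R$ with $\|q\alpha\|\leq1/T$. We take $T=B^{d-1}$, so that $q\leq B^{(d-1)R}\leq Q$ and $\|q\alpha\|\leq B^{1-d}$.

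If $\|q\alpha\|<B(q/P)^d$, then $\alpha$ is within $Bq^{d-1}P^{-d}\leq QP^{-d}$ of a fraction with denominator $q$. This is impossible on $\fm(Q)$. Thus \eqref{window} holds, and (H) shows that $\alpha\notin E(B)$.

Every point of $\fm(Q)$ at which $S\neq0$ therefore lies in $E(2^{j+1}B)\setminus E(2^jB)$ for some $j\geq0$. By Lemma~\ref{large} and the inequality $\kappa>dR$,
\[
\int_{\fm(Q)}|S|\ll\sum_{j\geq0}P^n(2^jB)^{-\kappa}\Big(\frac{2^jB}P\Big)^{dR}
\ll P^{n-dR}B^{dR-\kappa}=P^{n-dR}Q^{-\eta}.\qedhere
\]
\end{proof}

\subsection{The major arcs}

\begin{lemma}\label{major}
If $Q\leq P$ and $(a/q,\gamma)\in\Omega(Q)$, then
\[
P^{-n}S(a/q+P^{-d}\gamma)=G(a/q,\gamma)+O(Q^2/P).
\]
\end{lemma}

\begin{proof}
Put $\psi(x)=e(\gamma\cdot F(x/P))$. We must compare $\sum_{x\in P\sB}e(a\cdot F(x)/q)\psi(x)$ with $S_q(a)\int_{P\sB}\psi$. Tile $\R^n$ by the cubes $y+[0,q)^n$ with $y\in q\Z^n$. The cubes lying only partly in $P\sB$ contribute $O(qP^{n-1})$ to each expression. On a cube inside $P\sB$, the integer points form a complete set of residues modulo $q$, and $\psi=\psi(y)+O(qQ/P)$. So this cube contributes $q^n\big(S_q(a)\psi(y)+O(Q^2/P)\big)$ to each expression. There are $O((P/q)^n)$ such cubes.
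\end{proof}

Any fixed part of $\Omega\setminus\Omega(Q)$ of bounded size eventually corresponds to a subset of $\fm(Q)$. The minor arc bound therefore controls the tail of $G$.

\begin{lemma}\label{tail}
For all $Q\geq1$ we have $\displaystyle\int_{\Omega\setminus\Omega(Q)}|G|\ll Q^{-\eta}$.
\end{lemma}

\begin{proof}
Fix $Q'>Q$. For large $P$ the map \eqref{chart} takes $\Omega(Q')\setminus\Omega(Q)$ bijectively onto $\fM(Q')\setminus\fM(Q)\subset\fm(Q)$. Lemmas~\ref{major} and~\ref{minor} give
\[
\int_{\Omega(Q')\setminus\Omega(Q)}|G|
=\lim_{P\to\infty}P^{dR-n}\int_{\fM(Q')\setminus\fM(Q)}|S|\ll Q^{-\eta},
\]
uniformly in $Q'$. Now let $Q'\to\infty$.
\end{proof}

\subsection{The proof of Proposition~\ref{circleprop}}

Lemma~\ref{tail} with $Q=1$ shows that $\int_\Omega|G|\ll1$. For $P<2$ we thus have $N(P)=P^{n-dR}\int_\Omega G+O(1)$ trivially. For $P\geq2$ take $Q=P^{1/(2R+4)}$, so that $2Q^3<P^d$. Lemmas~\ref{minor}, \ref{major} and~\ref{tail} give
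\[
P^{dR-n}N(P)=\int_{\Omega(Q)}G+O\Big(\frac{Q^{2R+3}}P+Q^{-\eta}\Big)=\int_\Omega G+O(P^{-\delta}).
\]

It remains to show that $\int_\Omega G=\fI\fS$. We know that
\[
\Big(\sum_{a/q}|S_q(a)|\Big)\int_{\R^R}|S_\infty(\gamma)|\,d\gamma=\int_\Omega|G|<\infty
\]
for every box. The series contains the term $S_1(0)=1$, so $S_\infty$ is integrable. The integral is positive when $\sB=[0,1]^n$, so the series, which does not depend on $\sB$, converges.

Now $S_\infty$ is the Fourier transform of the image under $F$ of Lebesgue measure on $\sB$. By Fourier inversion this image has a continuous density, whose value at $0$ is $\int S_\infty$. Hence $\fI$ exists and equals $\int S_\infty$.

Let $A(q)$ be the sum of $S_q(a)$ over the points $a/q\in\Q^R/\Z^R$ of exact denominator $q$. This function is multiplicative by the Chinese remainder theorem, and orthogonality gives
\[
\sum_{j=0}^kA(p^j)=p^{-k(n-R)}\#\{x\bmod p^k : F(x)\equiv0\bmod p^k\}.
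\]
Since $\sum_q|A(q)|<\infty$, the series $\sum_qA(q)$ equals its Euler product, which converges absolutely and is $\fS$.\qed

\section{The auxiliary inequality}\label{auxsec}

We now supply the hypothesis used in \S\ref{circle}.

\begin{proposition}\label{key}
Let the $F_i$ be linearly independent and satisfy \eqref{aux}, and let $0<\kappa<\sC$. Then \textup{(H)} holds, with $C$ depending only on $C_0$, $\sC$, $\kappa$ and $F$.
\end{proposition}

\subsection{Differencing with dilated shifts}

\begin{lemma}\label{difference}
Let $P,B\geq1$, let $X\subset[-P,P]^n$ be a box, and let $f$ be a real polynomial of degree at most $d$. Let $t_1,\dots,t_{d-1}$ be positive integers, each at most $P/B$, with product $t$. Then
\begin{equation}\label{diff}
\Big|P^{-n}\sum_{x\in X}e(f(x))\Big|^{2^{d-1}}
\ll B^{-(d-1)n}\sum_{|h|\leq B}\ \prod_{i=1}^n\min\Big\{1,\frac1{P\|t\,m_i^{(f)}(h)\|}\Big\},
\end{equation}
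where $h$ runs over $(d-1)$-tuples of vectors in $\Z^n$. The implied constant depends only on $d$ and $n$.
\end{lemma}

\begin{proof}
Let $w:\Z^n\to\mathbb{C}$ be supported in $[-P,P]^n$, and let $s\leq P/B$ be a positive integer. Put $K=\{0,\dots,\lfloor B\rfloor\}^n$, so that $\#K\geq B^n$. Then
\[
\#K\sum_xw(x)=\sum_{|x|\leq2P}\ \sum_{k\in K}w(x+sk).
\]
Apply Cauchy's inequality in $x$ and expand the square. Each vector $v$ arises at most $\#K$ times as a difference of two elements of $K$, so
\[
\Big|P^{-n}\sum_xw(x)\Big|^2\ll B^{-n}\sum_{|v|\leq B}\Big|P^{-n}\sum_xw(x+sv)\overline{w(x)}\Big|.
\]

Start with $w=1_Xe(f)$ and use this inequality with $s=t_1,\dots,t_{d-1}$ in turn. Between the steps, apply Cauchy's inequality to the average over the shifts already introduced. Each step replaces the box by a smaller box, and the phase by its difference along $t_jh^{(j)}$. So the left side of \eqref{diff} is
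\[
\ll B^{-(d-1)n}\sum_{|h|\leq B}\Big|P^{-n}\sum_{x\in X_h}e\big(t\,m^{(f)}(h)\cdot x\big)\Big|
\]
for certain boxes $X_h\subset X$. The inner sum is a product of $n$ geometric series, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}\label{keyproof}

Assume \eqref{window}, and note that it forces $qB\leq P$. Write $q\alpha=a+\beta$ with $a\in\Z^R$ and $|\beta|=\|q\alpha\|$. Set
\[
u=\Big\lfloor\min\Big\{\frac P{qB},\ \frac1{B|\beta|^{1/(d-1)}}\Big\}\Big\rfloor,
\qquad\theta=u^{d-1}\beta.
\]
Both numbers in the minimum are at least $1$, so $u$ is a positive integer and is at least half the minimum. Using $|\beta|\geq B(q/P)^d$, we find that
\[
B^{1-d}\geq|\theta|\gg\min\Big\{\Big(\frac P{qB}\Big)^{d-1}|\beta|,\ B^{1-d}\Big\}
\geq B^{2-d}\min\Big\{\frac qP,\frac1B\Big\}\geq\frac{B^{2-d}}P.
\]
The $F_i$ are linearly independent, so $H(\theta\cdot F)\asymp|\theta|$. Hence the number $\rho=H(\theta\cdot F)B^{d-2}$ satisfies
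\begin{equation}\label{rho}
1/P\ll\rho\ll1/B.
\end{equation}

Apply Lemma~\ref{difference} to $f=\alpha\cdot F+g$, with
\[
t_1=qu,\qquad t_2=\dots=t_{d-1}=u.
\]
The factor $q$ enters only one of the dilations, so $t\alpha=u^{d-1}a+\theta$. Since $F$ has integer coefficients, $t\,m^{(f)}(h)$ is congruent modulo $\Z^n$ to
\[
z(h)=m^{(\theta\cdot F)}(h).
\]
For $|h|\leq B$ we have $|z(h)|\ll\rho B$. Thus $z(h)$ lies in one of the cubes $\rho j+[0,\rho)^n$ with $j\in\Z^n$ and $|j|\ll B$.

Each cube accounts for at most $\Naux_{\theta\cdot F}(2B)$ tuples $h$. To see this, fix $h^{(1)},\dots,h^{(d-2)}$, and consider the vectors $h^{(d-1)}$ that put $z(h)$ in the cube. Subtract one of them from all of them. As $z$ is linear in $h^{(d-1)}$, this produces distinct tuples $h'$ with $|h'|\leq2B$ and $|z(h')|<\rho\leq H(\theta\cdot F)(2B)^{d-2}$, as required.

If $z(h)$ lies in the cube with index $j$, then $\|\rho j_i\|\leq\|z_i(h)\|+\rho$. Since $1/\rho\ll P$, the $i$th factor in \eqref{diff} is $\ll(1+\|\rho j_i\|/\rho)^{-1}$. The sum over $h$ in \eqref{diff} is therefore
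\[
\ll\Naux_{\theta\cdot F}(2B)\Big(\sum_{|k|\ll B}\frac1{1+\|\rho k\|/\rho}\Big)^n.
\]
The points $\rho k$ are $\rho$ apart, and by \eqref{rho} they lie in a bounded interval. So $\lfloor\|\rho k\|/\rho\rfloor$ takes each value $O(1)$ times, and the sum over $k$ is $O(\log2B)$. With \eqref{aux} we conclude that
\[
\Big|P^{-n}\sum_{x\in X}e(f(x))\Big|^{2^{d-1}}\ll B^{-2^d\sC}(\log2B)^n\ll B^{-2^d\kappa}.
\]
This is (H).\qed

\section{The proof of Theorems~\ref{quadratic} and~\ref{general}}\label{final}

\begin{proof}[Proof of Theorem~\ref{general}]
Apply Propositions~\ref{key} and~\ref{circleprop} with $\kappa=(\sC+dR)/2$. This gives everything except the positivity of $\fI$ and $\fS$. The product $\fS$ converges absolutely, so it suffices to treat one place at a time.

Let $K=\R$ or $\Q_p$, and let $x_0\in K^n$ represent a smooth point of $V$. We take $x_0$ in the interior of $\sB$ in the real case, and in $\Z_p^n$ otherwise. The affine cone over $V$ is smooth at $x_0$. Being defined by $R$ equations, it has some dimension $s\geq n-R$ there. After permuting the coordinates, the implicit function theorem over $K$ gives a small ball $U\subset K^s$ and a continuous map $\phi:U\to K^{n-s}$, whose graph lies close to $x_0$ and consists of zeros of $F$.

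For small $\varepsilon$, consider the points $(y,\phi(y)+v)$ with $y\in U$ and $|v|\leq\varepsilon$. They lie in $\sB$ or $\Z_p^n$ respectively, they satisfy $|F|\ll\varepsilon$, and they form a set of measure $\gg\varepsilon^{n-s}\geq\varepsilon^R$. The constants here may depend on $x_0$ and $U$. In the real case this shows that $\fI>0$. In the $p$-adic case it shows that the factor of $\fS$ at $p$ is positive, because that factor is
\[
\lim_{k\to\infty}p^{kR}\vol\{x\in\Z_p^n : |F(x)|_p\leq p^{-k}\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quadratic}]
By \eqref{rank} the $F_i$ are linearly independent. Put $r=8R+1$. We claim that $\Naux_{\beta\cdot F}(B)\ll B^{n-r}$, uniformly in $\beta$. The count is zero for $\beta=0$ and is unchanged when $\beta$ is rescaled, so we may assume that $|\beta|=1$. Let $M(\beta)$ be the Hessian matrix of $\beta\cdot F$. The vectors $h$ being counted satisfy $|h|\leq B$ and $|M(\beta)h|\ll1$.

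By \eqref{rank} and compactness of the set $|\beta|=1$, some $r\times r$ minor of $M(\beta)$ has absolute value $\gg1$. Fix the $n-r$ coordinates of $h$ that do not correspond to its columns, which can be done in $O(B^{n-r})$ ways. By Cramer's rule the other $r$ coordinates are confined to a set of diameter $O(1)$. This proves the claim. Thus \eqref{aux} holds with $\sC=r/4=2R+\frac14$, and Theorem~\ref{general} gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{smooth}]
We may assume that $\beta_R\neq0$. Suppose that the kernel of $M(\beta)$ in $\mathbb{C}^n$ has dimension at least $R$. Then the $R-1$ forms $F_1,\dots,F_{R-1}$ have a common zero $x\neq0$ in this kernel. Both $\beta\cdot F$ and its gradient vanish at $x$. Hence $F_R(x)=0$, and the Jacobian matrix of $F$ has rank below $R$ at $x$. This contradicts the hypothesis on $V$.
\end{proof}

\end{document}
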